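\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}

\newenvironment{proof}{\noindent{\bf Proof.\/}}{\hfill$\Box$\medskip}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{corol}[prop]{Corollary}

\def\ii{{\rm i}}
\def\st#1{\langle #1 \rangle}
\def\eqbd{\mathrel{{:}{=}}}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\adj{\mathop{\rm adj}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}

\begin{document}

\title{Stability needs sign symmetry of linear dispersal,\\
and the eigenvalues of GKK $\tau$-matrices fill a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
{\bf Key words.} $P$-matrices, GKK matrices, $\tau$-matrices, sign symmetry,
dispersal, stability, Newton's inequalities, inverse eigenvalue problem.

\medskip
{\bf AMS subject classification.} Primary 15A18; Secondary 15A15, 15A29, 15A42,
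15A45, 15B35, 15B48.\par}

\begin{abstract}
Several problems of Holtz and Schneider on the common generalizations of $M$-,
positive definite and totally positive matrices are answered. The least dispersal
up to which sign symmetry forces a $P$-matrix of order $n$ to be stable is shown
to lie between $(n-6)/4$ and $(n-1)/2$. For each $n\ge4$, the eigenvalues of the GKK
matrices, of the $\tau$-matrices, and of the strict GKK $\tau$-matrices of order $n$
are shown to fill exactly the wedge $|\arg\lambda|<\pi-\pi/(n-2)$. So these classes
are stable if and only if $n\le 4$. Their spectra are characterized up to the addition
of positive eigenvalues. Newton's inequalities fail for stable strict GKK
$\tau$-matrices of every order $n\ge4$.
\end{abstract}

\section{Introduction}

This paper determines how much of the spectral behavior of $M$-matrices follows
from the properties they share with positive definite and totally positive matrices.
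The question is the subject of a list of problems in~\cite{HS}, one of which was
solved in~\cite{H2}.

Write $\st{n}$ for the family of subsets of $\{1,\ldots,n\}$, each taken in
increasing order, $\#\alpha$ for the size of $\alpha\in\st{n}$, $\alpha'$ for its
complement, and $\alpha j$ for $\alpha\cup\{j\}$ when $j\notin\alpha$. For a matrix $A$ and
$\#\alpha=\#\beta$, the minor with rows $\alpha$ and columns $\beta$ is
$A[\alpha,\beta]$, and its {\em dispersal\/} is $\#(\alpha\setminus\beta)$. Principal
submatrices and minors are written $A(\alpha)$ and $A[\alpha]$, with $A[\emptyset]\eqbd1$. Put
\[ \det(I+zA)=\sum_{j=0}^n e_jz^j,\qquad e_j\eqbd\sum_{\#\alpha=j}A[\alpha],\qquad
c_j\eqbd e_j\Big/\binom nj . \]
The zeros of this polynomial are the numbers $-1/\lambda$, where $\lambda$ runs over the nonzero
eigenvalues of $A$.

A {\em $P$-matrix\/} has positive principal minors. Call it {\em $d$-sign-symmetric\/} if
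\begin{equation} A[\alpha,\beta]\,A[\beta,\alpha]\ge0 \label{ss} \end{equation}
whenever the dispersal is at most $d$. For $d=1$ these are the {\em GKK matrices},
named after Gantmacher, Krein and Kotelyansky. A GKK matrix is {\em strict\/} if all
products~(\ref{ss}) of dispersal $1$ are positive. By Sylvester's identity
\[ A[\alpha i]\,A[\alpha j]-A[\alpha]\,A[\alpha ij]=A[\alpha i,\alpha j]\,A[\alpha j,\alpha i], \]
a $P$-matrix is (strict) GKK exactly when the function $\alpha\mapsto A[\alpha]$ is
{\em (strictly) log-submodular}, meaning that the left-hand side is always nonnegative
(positive); see~\cite{C1}. Let $l(A)$ be the least real eigenvalue of $A$, or $\infty$ if there is none.
A $P$-matrix is a (nonsingular) {\em $\tau$-matrix\/}~\cite{ES} if
\[ l(A(\alpha))\le l(A(\beta))<\infty\qquad\mbox{for }\ \emptyset\ne\beta\subseteq\alpha. \]
A matrix is {\em stable\/} if its eigenvalues have positive real parts.

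Nonsingular $M$-matrices, positive definite matrices and totally positive matrices are
GKK $\tau$-matrices. They are stable. They also satisfy the inequality
\begin{equation} |\arg(\lambda-l(A))|\le\frac\pi2-\frac\pi n\qquad\mbox{for all eigenvalues }
\lambda\ne l(A), \label{varga} \end{equation}
which Varga conjectured for $\tau$-matrices, as well as Newton's inequalities
\begin{equation} c_j^2\ge c_{j-1}c_{j+1},\qquad j=1,\ldots,n-1. \label{newton} \end{equation}
For $M$-matrices, (\ref{newton}) is the theorem of~\cite{H2}; a multivariate form was later
proved in~\cite{BH}.

Much less was known about the larger classes. The eigenvalues of a $P$-matrix of order $n\ge2$ satisfy
$|\arg\lambda|<\pi-\pi/n$~\cite{K}. Carlson~\cite{C2} proved that a $P$-matrix is stable if
(\ref{ss}) holds for all minors. Stability of GKK and of $\tau$-matrices was conjectured and
verified in low orders (see~\cite{He,HB,M}), but Holtz~\cite{H1} found unstable GKK
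$\tau$-matrices of order $44$ and more. They are not strict. Holtz and
Schneider~\cite{HS} then asked whether strict GKK $\tau$-matrices are stable (Problem~1a),
what dispersal guarantees stability and whether it depends on $n$ (Problem~2), up to
which order stability and~(\ref{varga}) persist (Problem~3), and whether GKK
$\tau$-matrices, or at least the stable ones, satisfy~(\ref{newton}) (Problems~5 and~5b).
They also raised the question of finding the spectra of GKK matrices.

Section~2 shows that the required dispersal grows linearly with $n$ (Theorem~\ref{disp}).
Its value is found exactly for $n\le6$, and for large $n$ only up to a factor $2+o(1)$.
Section~3 finds the exact eigenvalue region in every order $n\ge4$ (Theorem~\ref{wedge}).
Section~4 describes the spectra up to positive eigenvalues (Theorem~\ref{iep}) and
settles the questions about~(\ref{varga}) and~(\ref{newton}) (Theorem~\ref{newt}).

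\section{Proof of the dispersal bounds}

Let $d_n$ be the least $d$ such that all $d$-sign-symmetric $P$-matrices of order $n$ are
stable. Taking direct sums with the matrix $(1)$ shows that $d_n$ is nondecreasing.
Carlson's theorem says that $d_n\le\lfloor n/2\rfloor$. The next proof follows
his~\cite{C2} and adds a convexity argument.

\begin{thm} \label{upper}
A $d$-sign-symmetric $P$-matrix $A$ of order $n\le 2d+2$ is stable.
\end{thm}

\begin{proof} The case $n\le2$ is clear, so let $n\ge3$. For $x\in\mathbb R^n$ put
$Y\eqbd\diag(e^{x_1},\ldots,e^{x_n})$ and $f(x)\eqbd\det(I+\ii AY)/\sqrt{\det Y}$.
The principal minors of $A$ are real, so the Cauchy--Binet formula gives
\[ |f(x)|^2=\frac{\det(I+(AY)^2)}{\det Y}=\sum_{\#\alpha=\#\beta}A[\alpha,\beta]\,A[\beta,\alpha]\,
\exp\Big(\sum_{i\in\alpha}x_i-\sum_{i\in\beta'}x_i\Big). \]
A term of dispersal greater than $d$ has $\beta=\alpha'$, so it is constant. All other
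terms are convex. The exponents of the terms with $\alpha=\beta$ are the linear forms
$\pm x_1\pm\cdots\pm x_n$, and their coefficients are positive. Hence the Hessian of $|f|^2$ is positive definite everywhere.
At a zero of $f$ this Hessian would equal $2\,{\rm Re}(\nabla f\,\nabla f^*)$, whose rank is at most $2$.
So $f$ has no zeros.

Thus $AY$ has no eigenvalue on the imaginary axis for any positive diagonal $Y$. Some
such $AY$ is stable~\cite{FF}: if $x_1\gg\cdots\gg x_n$, the eigenvalues are asymptotic to the
quotients of consecutive leading principal minors of $AY$. By continuity, $A$ is stable.
\end{proof}

The lower bound needs a construction. Fix $k\ge2$ and an even $L\ge2$. Start from a
{\em central cycle\/} with $k$ edges and vertices $o_0,\ldots,o_{k-1}$. To each $o_j$, $j=1,\ldots,k-1$, attach
an {\em arm\/} with vertices $v_0,\ldots,v_L=o_j$, in which $v_{l-1}$ and $v_l$ are joined by two
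parallel edges, the $l$th {\em link}. The vertex $v_0$ is the {\em tip\/} of the arm. All
vertices other than $o_0$ and the tips are called {\em inner}. The graph has
\[ n=k+2L(k-1) \]
edges. List the central edges first, then the arms one after another, link by link.

Define matrices $B$ and $C$ with rows indexed by the edges and columns by the vertices. Let $N$ be the
matrix of order $k$ with ones on the superdiagonal, $(-1)^{k-1}$ in the lower left corner and
zeros elsewhere, so that $\det(I+zN)=1+z^k$. On the central cycle, $B$ and $C$ are
\[ B_0\eqbd I+\varepsilon N\qquad\mbox{and}\qquad C_0\eqbd\varepsilon I+N . \]
On the $l$th link of the $j$th arm and the columns $v_{l-1},v_l$, they are
\begin{equation} \begin{pmatrix} r_j&1\\1&-r_j\end{pmatrix}\qquad\mbox{and}\qquad
\begin{pmatrix}1&r_j\\r_j&-1\end{pmatrix}. \label{link} \end{equation}
All other entries vanish. Let $K$ be the diagonal matrix with $1$ at $o_0$, with $r_j^{1-2L}$ at the
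$j$th tip, and with $t_1,t_2,\ldots$ at the inner vertices. Here $\varepsilon>0$ is fixed first, and then
\[ 1\ll r_1\ll\cdots\ll r_{k-1}\ll t_1\ll t_2\ll\cdots, \]
that is, each parameter is sufficiently large in terms of the earlier ones.

\begin{lem} \label{twins}
$\sgn B[\alpha,S]=\sgn C[\alpha,S]$ for every set $\alpha$ of edges and every set $S$ of as many vertices.
\end{lem}

\begin{proof} This is the usual argument for sign-nonsingular matrices~\cite{BS}.
A nonzero term in the expansion of either minor corresponds to a bijection $\alpha\to S$
that assigns to each edge one of its ends. Two such bijections differ by reversing disjoint
cycles of the graph. The only cycles are the central one and the links, and the two nonzero terms in the
determinant of each of $B_0$, $C_0$ and~(\ref{link}) have equal signs. So no cancellation occurs.
Finally, $B$ and $C$ have the same sign pattern.
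\end{proof}

\begin{lem} \label{signs}
The matrix $M\eqbd BKC^T$ has nonnegative principal minors, and
$\sgn M[\alpha,\beta]=\sgn M[\beta,\alpha]$ whenever the dispersal is at most $L$.
\end{lem}

\begin{proof} By the Cauchy--Binet formula,
\begin{equation} M[\alpha,\beta]=\sum_S T_S(\alpha,\beta),\qquad
T_S(\alpha,\beta)\eqbd K[S]\,B[\alpha,S]\,C[\beta,S]. \label{cb} \end{equation}
Lemma~\ref{twins} gives $T_S(\alpha,\alpha)\ge0$ and $\sgn T_S(\alpha,\beta)=\sgn T_S(\beta,\alpha)$.
The sum~(\ref{cb}) is a polynomial in the $t_i$, and its sign is that of its lexicographically leading
nonzero coefficient. It therefore suffices to show that each coefficient keeps its sign when $\alpha$
and $\beta$ are interchanged. Fix a set of inner vertices, and let $\mathcal S$ be the family of all
$S$ that have exactly these inner vertices and satisfy $T_S(\alpha,\beta)\ne0$. It is the same family for
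$(\beta,\alpha)$, and it may be assumed nonempty. Since $\#S=\#\alpha$, a member of $\mathcal S$ is determined by the tips it contains.

Consider a bijection $\alpha\to S$ as in Lemma~\ref{twins}, and one arm. Let $f_l$ be $1$ if $v_l$ is
assigned to an edge of the $l$th link, and $0$ otherwise. Then
\begin{equation} f_l=\#\{\mbox{edges of $\alpha$ in links }1,\ldots,l\}-\#(S\cap\{v_0,\ldots,v_{l-1}\}).
\label{count} \end{equation}
So $\alpha$ and $S$ determine which vertices go to which link, and $B[\alpha,S]$ is, up to the sign of a column permutation, the product
of a minor of $B_0$ and one minor from each link. The same holds for $C[\beta,S]$.

Let $S,\widehat S\in\mathcal S$. If they agree at the $j$th tip, their factors from the $j$th arm coincide.
Suppose instead that this tip lies in $S$ but not in $\widehat S$. By~(\ref{count}), all $f_l$ equal $0$ for
$S$ and $1$ for $\widehat S$. Hence $v_1,\ldots,v_L$ lie in both sets, and $\alpha$ has exactly one edge in
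each link. That edge is assigned to $v_{l-1}$ for $S$ and to $v_l$ for $\widehat S$. The same is true of $\beta$.
By~(\ref{link}), a link contributes the factor $1$ to $|T_S/T_{\widehat S}|$ if $\alpha$ and $\beta$ use the
same edge in it, and $r_j^{\pm2}$ if they do not. With the weight of the tip, the arm contributes
\[ r_j^{1-2L+2m_j},\qquad |m_j|\le\#\{\mbox{links of the arm where $\alpha$ and $\beta$ differ}\}\le L. \]
The contribution of the central cycle lies between two positive constants that depend only on $\varepsilon$ and $k$.

Case 1. Suppose $|m_j|<L$ for all arms at whose tips two members of $\mathcal S$ differ. The
contribution of such an arm lies between $r_j^{-4L}$ and $r_j^{-1}$. Given two members of $\mathcal S$, take the largest $j$
such that they differ at the $j$th tip. Since $1\ll r_1\ll\cdots\ll r_{k-1}$, the member without that tip has a term at least $2^k$
times as large in modulus as the other. So a single $S\in\mathcal S$ determines the sign of the coefficient. It depends only on
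$\mathcal S$, so it is the same for $(\alpha,\beta)$ and for $(\beta,\alpha)$.

Case 2. Suppose $|m_j|=L$ for one such arm. Then $\alpha$ and $\beta$ differ in each of its $L$ links, so
they coincide outside this arm. For $S\in\mathcal S$, the factorizations of $B[\alpha,S]$ and $C[\beta,S]$ involve the same column
permutation, and their corresponding factors outside the arm have equal signs. The factors from the arm have a product of sign
$+1$ or $(-1)^L=+1$. So all terms of the coefficient are positive, for $(\alpha,\beta)$ and for $(\beta,\alpha)$.
\end{proof}

Thus minors of dispersal less than $L$ treat each tip as having a negligible weight. A scaling of the rows, which
changes no signs, will now make the characteristic polynomial treat it as having weight $1$.

\begin{lem} \label{poly}
There is a positive diagonal matrix $Y$, depending only on the $r_j$, such that a positive multiple of
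$\det(I+zYM)$ tends coefficientwise to $z^{L(k-1)}\det(I+zB_0C_0^T)$ when first the $t_i$ and then the $r_j$ tend to infinity.
\end{lem}

\begin{proof} Give the central edges weight $1$ in $Y$. On the $j$th arm write $r$ for $r_j$, put
$a\eqbd1/(2L)$ and $\gamma_l\eqbd r^{(l-L)(2-2a)}$, and give both edges of the $l$th link the weight
$y_l\eqbd r^{a-3}/\gamma_{l-1}$. Note that $\gamma_0=r^{1-2L}$ and $\gamma_L=1$.

As the $t_i$ tend to infinity, $\det(I+zYM)/\prod t_i$ tends to the sum of the terms
$z^{\#\alpha}Y[\alpha]T_S(\alpha,\alpha)/\prod t_i$ over all $\alpha$ and all $S$ that contain every inner vertex. These terms factor over
the central cycle and the links. Let $V_l$ be the total contribution of the tip and the first $l$ links of an arm
when $v_l$ is assigned to the $l$th link, and $U_l$ the total when it is not. A link contributes $1$ if it
takes no vertex, $2ry_lz$ if it takes one prescribed vertex, and $(r^2+1)^2y_l^2z^2$ if it takes both. Therefore
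\[ U_l=V_{l-1}+2ry_lz\,U_{l-1},\qquad V_l=2ry_lz\,V_{l-1}+(r^2+1)^2y_l^2z^2\,U_{l-1}, \]
where $U_0=\gamma_0$ and $V_0=1$ account for the presence and the absence of the tip in $S$. Put
$\widetilde V_l\eqbd\gamma_1\cdots\gamma_lV_l$ and $\widetilde U_l\eqbd\gamma_1\cdots\gamma_lU_l/\gamma_l$. Then
$\widetilde U_0=\widetilde V_0=1$ and
\[ \widetilde U_l=\widetilde V_{l-1}+2r^{a-2}z\,\widetilde U_{l-1},\qquad
\widetilde V_l=2r^{-a}z\,\widetilde V_{l-1}+(1+r^{-2})^2z^2\,\widetilde U_{l-1}. \]
As $r\to\infty$, this recursion becomes $(\widetilde U,\widetilde V)\mapsto(\widetilde V,z^2\widetilde U)$.
Since $L$ is even, both $\widetilde U_L$ and $\widetilde V_L$ tend to $z^L$. So, after normalization, each arm contributes $z^L$ whether or not it
takes its vertex $o_j$. The remaining sum over the central cycle is $\det(I+zB_0C_0^T)$.
\end{proof}

\begin{thm} \label{arms}
Let $k\ge2$ and let $L\ge2$ be even. There are real $L$-sign-symmetric $P$-matrices $A$ of order $k+2L(k-1)$ for which a positive
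multiple of $\det(I+zA)$ is arbitrarily close to $z^{L(k-1)}(1+z^k)$. In particular, $A$ can have an eigenvalue
arbitrarily close to $e^{\ii(\pi-\pi/k)}$.
\end{thm}

\begin{proof} Since $B_0C_0^T\to N^T$ as $\varepsilon\to0$, the matrix $YM$ has all the required properties, except that some of its principal minors may vanish.
Adding $\delta$ to the $i$th diagonal entry of a matrix $A$ changes $A[\alpha,\beta]$ only if $i\in\alpha\cap\beta$,
and then by $\pm\delta A[\alpha\setminus\{i\},\beta\setminus\{i\}]$. The last minor has the same dispersal, and the sign $\pm$ is symmetric in
$\alpha$ and $\beta$. So the equalities of signs in Lemma~\ref{signs} survive for small $\delta>0$. Doing this for $i=1,\ldots,n$ in turn produces a
$P$-matrix.
\end{proof}

For $k=3$ one gets an unstable matrix of order $4L+3$, so $d_{4L+3}\ge L+1$. This is true for $L=0$ too, as the matrix
$N+\varepsilon I$ of order $3$ shows. Together with Theorem~\ref{upper}, this proves the first main result.

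\begin{thm} \label{disp}
For $n\ge3$, the least dispersal $d_n$ that guarantees stability in order $n$ satisfies
\[ \frac{n-6}4\ \le\ 2\Big\lfloor\frac{n-3}8\Big\rfloor+1\ \le\ d_n\ \le\ \Big\lfloor\frac{n-1}2\Big\rfloor . \]
\end{thm}

\section{Proof of the wedge theorem}

For $n\ge4$ let
\[ \Sigma_n\eqbd\Big\{\lambda\ne0:\ |\arg\lambda|<\pi-\frac\pi{n-2}\Big\}. \]
To confine the eigenvalues to $\Sigma_n$, one needs only Fischer's inequality
\begin{equation} A[\alpha\cup\beta]\le A[\alpha]\,A[\beta],\qquad\alpha\cap\beta=\emptyset. \label{fischer} \end{equation}

\begin{lem} \label{free}
Suppose $A$ has order $n\ge4$, has nonnegative principal minors, and satisfies~(\ref{fischer}). If $\lambda\ne0$ is an
eigenvalue and $\det A\le|\lambda|^n$, then $\lambda\in\Sigma_n$.
\end{lem}

\begin{proof} Scale $A$ so that $|\lambda|=1$ and $e_n\le1$. Summing~(\ref{fischer}) gives
\begin{equation} \binom{i+j}{i}e_{i+j}\le e_ie_j . \label{sum} \end{equation}
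If $\lambda\notin\Sigma_n$, then $\sum e_jz^j=0$ for some $z=e^{\ii\phi}$ with $0<\phi\le\pi/(n-2)$. For such $\phi$ one has $\sin j\phi\ge0$ when $0\le j\le n-2$, and
\[ \sin(n-3)\phi\ge\sin\phi,\qquad\sin(n-1)\phi\ge-\sin\phi,\qquad\sin n\phi\ge-2\sin\phi . \]
Taking imaginary parts in $\sum e_jz^{j-1}=0$ and in $\sum e_jz^j=0$ therefore yields
\[ m\eqbd\max(e_2,e_{n-2})\le1+e_n,\qquad e_1\le e_{n-1}+2e_n . \]
By~(\ref{sum}), $e_n\le e_2e_{n-2}/6$. Thus $m\le\min(2,\,1+m^2/6)$, which forces $m\le3-\sqrt3<4/3$. Next,
$e_2^2\le m\,e_1^2/2$, so $e_2\le e_1$. Using~(\ref{sum}) once more,
\[ e_1\le\frac{e_1e_{n-2}}3+\frac{e_2e_{n-2}}3\le\frac89\,e_1 . \]
Hence $e_1=0$, and~(\ref{sum}) gives $e_j=0$ for all $j\ge1$. This contradicts $\lambda\ne0$.
\end{proof}

\begin{lem} \label{incl}
The eigenvalues of a GKK matrix or a $\tau$-matrix $A$ of order $n\ge4$ lie in $\Sigma_n$.
\end{lem}

\begin{proof} If $A$ is GKK, so is $A^{-1}$, because $A^{-1}[\alpha]=A[\alpha']/\det A$. Both satisfy~(\ref{fischer}) by log-submodularity.
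Lemma~\ref{free} applies either to $A$ and $\lambda$ or to $A^{-1}$ and $1/\lambda$.

Let $A$ be a $\tau$-matrix and put $A_t\eqbd A-tI$. For disjoint $\alpha$, $\beta$, the function
$F_{\alpha,\beta}(t)\eqbd A_t[\alpha]A_t[\beta]-A_t[\alpha\cup\beta]$ is nonnegative for $t\le l(A(\alpha\cup\beta))$; see~\cite{ES}.
Indeed, it is nonnegative at the endpoint by eigenvalue monotonicity, and $-F'_{\alpha,\beta}$ is the sum of the functions
$F$ obtained by deleting one index, so induction applies. Thus $A-l(A)I$ is a singular matrix with nonnegative principal
minors that satisfies~(\ref{fischer}). By Lemma~\ref{free} its nonzero eigenvalues lie in $\Sigma_n$, and it remains to add $l(A)>0$.
\end{proof}

The converse rests on a family of $0$--$1$ matrices. Declare each index $1,\ldots,n$ to be either {\em plain\/} or
{\em full}. Let $H$ have ones on and below the diagonal and throughout the full columns, and zeros elsewhere. If all elements of $\alpha$ after the first
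are plain, then $H(\alpha)$ is triangular and $H[\alpha]=1$. Otherwise $H(\alpha)$ has two columns of ones and $H[\alpha]=0$. (This is a
case of Stanley's matrix for counting chains~\cite{S}.) So, for $Y=\diag(y_1,\ldots,y_n)$,
\begin{equation} \det(I+zHY)=\prod_{i\ {\rm plain}}(1+y_iz)+\sum_{j\ {\rm full}}y_jz\prod_{i>j,\ i\ {\rm plain}}(1+y_iz).
\label{horner} \end{equation}
Call a positive diagonal $Y$ {\em admissible\/} if $y_j>y_i$ whenever $j$ is plain and $i<j$. The multiplicity $\nu$ of the eigenvalue $0$
of $HY$ is the same for all positive diagonal $Y$.

\begin{lem} \label{approx}
Let $\mathcal Y$ be a compact set of admissible matrices. There are real matrices $A$ arbitrarily close to $H$ such that, for every $Y\in\mathcal Y$,
the matrix $AY$ is a strict GKK $\tau$-matrix whose $\nu$ eigenvalues of least modulus are real.
\end{lem}

\begin{proof} Put $X\eqbd Y^{-1}=\diag(x_1,\ldots,x_n)$, so that the eigenvalues of $(AY)(\alpha)$ are the zeros of $(A-\lambda X)[\alpha]$.
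The matrix $A$ is built by bordering, together with two vectors $v$ and $w$. Let $u$ be the vector of ones. Given $A$, $v$, $w$ of
order $m$ and $\alpha\in\st{m}$, restrict all matrices and vectors to $\alpha$ and set
\[ P_\alpha(\lambda)\eqbd\det(A-\lambda X),\qquad Q_\alpha(\lambda)\eqbd\det(A-uv^T-\lambda X),\qquad
W_\alpha(\lambda)\eqbd v^T\adj(A-\lambda X)\,w, \]
with $P_\emptyset=Q_\emptyset=1$ and $W_\emptyset=0$. Note that $P_\alpha-Q_\alpha=v^T\adj(A-\lambda X)\,u$. Put
\[ p_\alpha\eqbd P_\alpha(0),\qquad q_\alpha\eqbd Q_\alpha(0),\qquad\rho_\alpha\eqbd p_\alpha/q_\alpha,\qquad\mu_\alpha\eqbd W_\alpha(0)/p_\alpha . \]
The following properties will be maintained for all $Y\in\mathcal Y$. Monotonicity refers to inclusion of the sets $\alpha$.
\begin{itemize}
\item[(a)] The functions $p$ and $q$ are positive and strictly log-submodular, and $\rho$ is strictly increasing.
\item[(b)] For $\alpha\ne\emptyset$, the polynomial $P_\alpha$ has a least real zero $l_\alpha$, which is simple. With $l_\emptyset\eqbd\infty$, the function $l_\alpha$ is strictly decreasing.
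\item[(c)] For $\xi\in\{x_1,\ldots,x_n\}$, the polynomial $Q_\alpha-\lambda\xi P_\alpha$ has a least real zero $l^\xi_\alpha$, which is simple, less than $l_\alpha$, and strictly decreasing in $\alpha$.
\item[(d)] The function $\mu$ is strictly increasing, and $W_\alpha(l_\alpha)>0$ for $\alpha\ne\emptyset$.
\end{itemize}
They hold trivially for $m=0$. For $m=n$, (a) and (b) imply that $AY$ is a strict GKK $\tau$-matrix. A simple least real zero of a real polynomial of fixed degree
remains simple and least, and moves continuously, under small real perturbations. This will be used without comment. All choices below are uniform in $Y$, by compactness.

{\em The bordering step.} Let $j\eqbd m+1$. Replace $A$, $v$, $w$ by
\[ \begin{pmatrix}A&g\\ b\,v^T&1\end{pmatrix},\qquad\begin{pmatrix}v\\1-\delta\end{pmatrix},\qquad\begin{pmatrix}h\\1\end{pmatrix}, \]
where
\[ \begin{array}{llll}
g\eqbd\eta w,&b\eqbd1-\eta\delta,&h\eqbd(1+\sigma)\eta w&\quad\mbox{if $j$ is plain},\\[2pt]
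g\eqbd(1-\delta+\eta\sqrt\delta)\,u,\quad&b\eqbd1+\sqrt\delta,\quad&h\eqbd\sigma w&\quad\mbox{if $j$ is full}.
\end{array} \]
The positive numbers $\eta$, $\delta$, $\sigma$ are chosen sufficiently small in this order. In the verification, $\alpha$ ranges over $\st{m}$, and $W_\alpha$ and $\mu_\alpha$ keep their old meaning.
Define $G_\alpha$ and $D_\alpha$ like $W_\alpha$, with $g$ and $h$, respectively, in place of $w$, and put $\kappa\eqbd1-(1-\delta)b$. Then
\begin{align}
P_{\alpha j}&=(1-\lambda x_j)P_\alpha-b\,G_\alpha, \label{P}\\
Q_{\alpha j}&=(\delta-\lambda x_j)Q_\alpha-(b-1)\big(G_\alpha-(1-\delta)(P_\alpha-Q_\alpha)\big), \label{Q}\\
W_{\alpha j}&=(1-\delta)P_{\alpha j}+\kappa(D_\alpha-G_\alpha)+\lambda x_j\big((1-\delta)P_\alpha-D_\alpha\big). \label{W}
\end{align}
The first two are expansions of bordered determinants; the second uses $v^T\adj(Z-uv^T)=v^T\adj Z$. For the third, write
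\[ W_{\alpha j}=-\det\begin{pmatrix}A-\lambda X&g&h\\ b\,v^T&1-\lambda x_j&1\\ v^T&1-\delta&0\end{pmatrix}
=(1-\delta)P_\alpha-G_\alpha+(\kappa-\lambda x_j)D_\alpha, \]
by subtracting $b$ times the last row from the preceding one, and then use~(\ref{P}).

{\em Property\/} (a). As $\delta\to0$, formulas~(\ref{P}) and~(\ref{Q}) give
\[ \frac{q_{\alpha j}}{\delta q_\alpha}\to\theta_\alpha=1-\eta(\rho_\alpha-1)+O(\eta^2),\qquad
\frac{p_{\alpha j}}{q_\alpha}\to\omega_\alpha\eqbd\begin{cases}\rho_\alpha(1-\eta\mu_\alpha)&\mbox{if $j$ is plain},\\ 1&\mbox{if $j$ is full}.\end{cases} \]
For small $\eta$, the function $\theta$ is positive and strictly decreasing, and $\omega$ is positive and nondecreasing. The functions
$\alpha\mapsto p_{\alpha j}$ and $\alpha\mapsto q_{\alpha j}/\delta$ are each close to $p$ or to $q$, so they are positive and strictly log-submodular.
The quotient $\zeta_\alpha\eqbd G_\alpha(0)/p_\alpha$ is a positive multiple of $\mu_\alpha$ or of $1-1/\rho_\alpha$, so it is strictly increasing. Hence both
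$p_{\alpha j}/p_\alpha=1-b\zeta_\alpha$ and $q_{\alpha j}/q_\alpha$ are strictly decreasing. This gives strict log-submodularity on all of $\st{j}$. Finally,
$\delta\rho_{\alpha j}\to\omega_\alpha/\theta_\alpha$, so $\rho_{\alpha j}$ is strictly increasing in $\alpha$ and exceeds $\rho_\alpha$.

{\em Property\/} (b). If $j$ is full, then $P_{\alpha j}\to Q_\alpha-\lambda x_jP_\alpha$ as $\delta\to0$, and the old property (c) applies. Let $j$ be plain.
For $\eta=0$ one has $P_{\alpha j}=(1-\lambda x_j)P_\alpha$. If $i\in\alpha$, then $l_\alpha\le l_{\{i\}}=y_i<y_j$. So the least real zero $\min(l_\alpha,y_j)$ is simple and
strictly decreasing in $\alpha$, and this persists for small $\eta$. For $\alpha\ne\emptyset$, the old property (d) gives $P_{\alpha j}(l_\alpha)=-b\eta W_\alpha(l_\alpha)<0$, whence $l_{\alpha j}<l_\alpha$.
In both cases, the limit of $l_{\alpha j}$ as $\delta\to0$ is also positive and less than $l_\alpha$.

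{\em Property\/} (c). At $\delta=0$, the polynomial $Q_{\alpha j}-\lambda\xi P_{\alpha j}$ equals $-\lambda(x_jQ_\alpha+\xi P_{\alpha j})$. The last factor is positive for $\lambda\le0$,
since the matrices involved are $P$-matrices. So $0$ is a simple least real zero. For small $\delta$ it moves to
\[ l^\xi_{\alpha j}=\frac{\delta\,\theta_\alpha}{x_j+\xi\omega_\alpha}+o(\delta). \]
This is strictly decreasing in $\alpha$, and less than both $l^\xi_\alpha$ and $l_{\alpha j}$.

{\em Property\/} (d). On $\st{m}$, the new $W_\alpha$ is $D_\alpha$, a small positive multiple of the old one. So (d) persists there, and the new $\mu_\alpha$ is less than $1/2$. By~(\ref{W}),
\[ \mu_{\alpha j}=1-\delta+\kappa\,\frac{D_\alpha(0)-G_\alpha(0)}{p_{\alpha j}}, \]
which is close to $1$ because $\kappa\to0$ with $\delta$. If $j$ is plain, then $\kappa>0$ and the last term is $\sigma\kappa\zeta_\alpha/(1-b\zeta_\alpha)$.
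If $j$ is full, then $\kappa<0$ and the last term tends to $|\kappa|\zeta_\alpha/(1-b\zeta_\alpha)$ as $\sigma\to0$. In both cases it is strictly increasing in $\alpha$.
Now let $\delta,\sigma\to0$, and let $\ell\in(0,l_\alpha)$ be the limit of $l_{\alpha j}$. By~(\ref{W}) and~(\ref{P}), $W_{\alpha j}(l_{\alpha j})$ tends to
$(\ell x_j)^2P_\alpha(\ell)$ if $j$ is plain, and to $\ell x_jP_\alpha(\ell)$ if $j$ is full. Both limits are positive.

{\em The small eigenvalues.} Let $A^{(m)}$ be the matrix of order $n$ obtained by making the first $m$ steps as above and the remaining ones with $\eta=\delta=\sigma=0$.
Then $A^{(0)}=H$ and $A^{(n)}=A$, and the $m$th step can be chosen so that $A^{(m)}$ is as close to $A^{(m-1)}$ as desired. By~(\ref{P}) and~(\ref{Q}), the minor $A^{(m)}[\alpha]$ is positive if
the elements of $\alpha$ greater than $m$ are all plain except possibly the first of them, and it is zero otherwise. So the degree of $\det(I+zA^{(m)}Y)$ does not depend on $Y$ and
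grows by at most one in each step. Each step therefore moves the existing zeros slightly and creates at most one zero near infinity. That zero is real and simple, and it stays so in later steps.
\end{proof}

The second main result now follows.

\begin{thm} \label{wedge}
Let $n\ge4$. For each of the following classes, the set of all eigenvalues of its members of order $n$ is exactly $\Sigma_n$: the GKK matrices,
the $\tau$-matrices, and the real strict GKK $\tau$-matrices.
\end{thm}

\begin{proof} By Lemma~\ref{incl}, it suffices to show that the last class yields all of $\Sigma_n$. Let $n$ be the only full index and put $Y_t\eqbd\diag(1,2,\ldots,n-1,t)$.
The polynomial~(\ref{horner}) becomes
\[ (1+z)(1+2z)\cdots(1+(n-1)z)+tz . \]
For a small $t_0>0$, the eigenvalues of $HY_{t_0}$ are real and simple. As $t\to\infty$, one zero of the polynomial is asymptotic to $(t/(n-1)!)^{1/(n-2)}e^{\ii\pi/(n-2)}$.
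So, given $0\le\psi<\pi-\pi/(n-2)$, there is $t_1>t_0$ such that $HY_{t_1}$ has an eigenvalue with $|\arg\lambda|>\psi$. Apply Lemma~\ref{approx} to $\{Y_t:t_0\le t\le t_1\}$.
The largest value of $|\arg\lambda|$ on the spectrum of $AY_t$ is continuous in $t$. If $A$ is close enough to $H$, it vanishes at $t_0$ and exceeds $\psi$ at $t_1$, so it takes the value $\psi$.
Spectra of real matrices are self-conjugate, and the class is invariant under multiplication by positive numbers.
\end{proof}

Since $\Sigma_4$ is the open right half-plane and $\Sigma_5$ is larger, one obtains the following. (Smaller orders reduce to $n=4$ by a direct sum with an identity matrix.)

\begin{corol}
All GKK matrices of order $n$ are stable if and only if $n\le4$. The same holds for $\tau$-matrices and for strict GKK $\tau$-matrices.
Moreover, $d_3=d_4=1$ and $d_5=d_6=2$.
\end{corol}

\section{The inverse eigenvalue problem and Newton's inequalities for GKK $\tau$-matrices}

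The spectrum of a $P$-matrix is self-conjugate and avoids $(-\infty,0]$. If positive eigenvalues may be added, nothing else can be said
even about strict GKK $\tau$-matrices. The form of this statement is modeled on the theorem of Boyle and Handelman~\cite{BoH}, in which zeros are added to
obtain the spectrum of a nonnegative matrix.

\begin{thm} \label{iep}
A finite list $\Lambda$ can be completed by positive numbers to the spectrum of a real strict GKK $\tau$-matrix if and only if it is self-conjugate and has no entry in $(-\infty,0]$.
If $\Lambda$ is the spectrum of a $P$-matrix of order $k$, then $k+1$ positive numbers suffice.
\end{thm}

\begin{proof} Only sufficiency needs proof. The real polynomial $\chi(z)\eqbd\prod_{\lambda\in\Lambda}(z+1/\lambda)$ is positive on $[0,\infty)$. By P\'olya's theorem~\cite[Theorem~56]{HLP}, its product with a high
power of $1+z$ has positive coefficients. So, after adding ones to $\Lambda$, one may assume that $\chi(z)=z^k+\sum_{i<k}a^*_iz^i$ with all $a^*_i>0$. For the spectrum of a $P$-matrix, no ones are needed.

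Let $a=(a_0,\ldots,a_{k-1})$ range over a closed ball $\mathcal B$ centered at $a^*$ inside the open positive orthant. The zeros of the polynomials $\chi_a(z)\eqbd z^k+\sum_{i<k}a_iz^i$ stay in a
compact subset of some open annulus about the origin. Take $n=2k+1$, and let the full indices be $3,5,\ldots,2k+1$. Define $Y_a$ by
\[ y_1\eqbd s_0,\qquad y_{2i}\eqbd s_i,\qquad y_{2i+1}\eqbd a_{k-i}\,s_0s_1\cdots s_i\qquad(i=1,\ldots,k), \]
where $1\ll s_0\ll\cdots\ll s_k$. All these matrices are admissible, and~(\ref{horner}) gives
\[ \frac{\det(I+zHY_a)}{s_0\cdots s_k}=\prod_{i=0}^k\Big(z+\frac1{s_i}\Big)+z\sum_{i=1}^ka_{k-i}\prod_{j=i+1}^k\Big(z+\frac1{s_j}\Big), \]
which is uniformly close to $z\chi_a(z)$. Take $A$ from Lemma~\ref{approx} very close to $H$. Then $\det(I+zAY_a)$ has $k$ zeros in the annulus, close to those of $\chi_a$. It has
one zero near the origin, which must be real. Its other zeros are large, and they are real by the lemma.

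The zeros in the annulus are those of a polynomial $\chi_{\widehat a}$, where the real vector $\widehat a$ depends continuously on $a$ and is uniformly close to $a$.
So $a\mapsto a^*+a-\widehat a$ maps $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, at which $\widehat a=a^*$. The spectrum of the corresponding $AY_a$ consists of $\Lambda$ and $k+1$
real numbers. These are positive, since $AY_a$ is a $P$-matrix.
\end{proof}

It remains to see that stability does not restore~(\ref{varga}) or~(\ref{newton}). Recall that~(\ref{newton}) implies $e_j^2\ge e_{j-1}e_{j+1}$.

\begin{thm} \label{newt}
GKK $\tau$-matrices of order at most $3$ satisfy~(\ref{varga}) and~(\ref{newton}). For every $n\ge4$, there is a stable strict GKK $\tau$-matrix of order $n$ that violates both.
\end{thm}

\begin{proof} For $n\le2$ the spectrum is real. For $n=3$, (\ref{fischer}) gives $e_2\le\sum_{i<j}a_{ii}a_{jj}\le e_1^2/3$. Applied to $A$ and $A^{-1}$, this is~(\ref{newton}). Applied to the singular matrix $A-l(A)I$, it is~(\ref{varga}).

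For $n\ge4$, let $4$ be the only full index and take $Y=\diag(1,2,3,t,y_5,\ldots,y_n)$ with $1\ll t\ll y_5\ll\cdots\ll y_n$. Then
\[ \det(I+zHY)=\big(1+(6+t)z+11z^2+6z^3\big)\prod_{i\ge5}(1+y_iz). \]
The zeros of the cubic lie in the open left half-plane by the Routh--Hurwitz test, and the arguments of two of them tend to $\pm\pi/2$ as $t\to\infty$. The quotient
$e_{n-2}^2/(e_{n-3}e_{n-1})$ is close to $121/(36+6t)<1$. The eigenvalue $0$ of $HY$ is simple, so for the matrix $AY$ of Lemma~\ref{approx} it becomes a small positive eigenvalue, namely $l(AY)$.
Thus $AY$ is stable and violates~(\ref{varga}) and~(\ref{newton}) once $A$ is close to $H$.
\end{proof}

More sign symmetry does not help. For $n=6,10,14,\ldots$, Theorem~\ref{arms} with $k=2$ gives $P$-matrices that satisfy~(\ref{ss}) whenever $\beta\ne\alpha'$, and for which
$e_{n/2}^2/(e_{n/2-1}e_{n/2+1})$ is arbitrarily small. They are stable by Theorem~\ref{upper}, although the arguments of two of their eigenvalues are arbitrarily close to $\pm\pi/2$.

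If strictness is not required, an example in the critical order can be checked by hand. Let
\[ A\eqbd\begin{pmatrix}50&0&0&0&10^4\\49&50&0&0&10^4\\49&49&50&0&10^4\\49&49&49&50&10^4\\49&49&49&49&10^4\end{pmatrix}. \]
If $\alpha$ consists of $s$ of the first four indices, then
\[ (A-\lambda I)[\alpha]=(50-\lambda)^s,\qquad(A-\lambda I)[\alpha\cup\{5\}]=10^4(1-\lambda)^s-\lambda(50-\lambda)^s . \]
The principal minors $50^s$ and $10^4$ are log-submodular. For $s\ge1$, the least real zero of the second polynomial lies in $(0,1)$ and decreases with $s$. So $A$ is a GKK $\tau$-matrix.
Two of its eigenvalues are approximately $-1.34\pm8.64\ii$. Its trailing principal submatrix of order $4$ has $(e_1,e_2,e_3)=(10150,\,37500,\,155000)$, so $e_2^2<e_1e_3$.
That submatrix has least real eigenvalue approximately $0.07$ and nonreal eigenvalues approximately $1.81\pm3.43\ii$, so it also violates~(\ref{varga}). This corrects the statement in~\cite[Problem~3]{HS}, attributed there to~\cite{M},
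that~(\ref{varga}) holds for $\tau$-matrices of order $4$. Their stability is unaffected.

Two questions are left open. One is the exact value of $d_n$ for $n\ge7$. The other is whether Newton's inequalities hold for $P$-matrices that satisfy~(\ref{ss}) for all minors.

\end{document}
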